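\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[left=2cm, right=2cm, top=2cm, bottom=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\DeclareMathOperator{\ssp}{ssp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Separating Path Systems of Size at most $n$\\ in Graphs of Large Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \small
Let $\ssp(G)$ be the least number of paths in a graph $G$ such that, for all distinct edges $e$ and $f$, one of the paths uses $e$ and misses $f$. Cranston, Noyman, and Yu showed that $\ssp(G)\le 7.75n$ whenever $G$ has $n$ vertices, and the constant for connected graphs may be as small as $1+o(1)$. We prove the optimal bound $\ssp(G)\le n$ for every graph of girth at least $35$, with no restriction on its degrees, connectivity, or order. We also determine $\ssp(G)$, for every graph of girth $g$, up to an additive error $O(2^{-g/6}b)$, where $b$ is the number of vertices of degree at least $3$.
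\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A path \emph{separates} an edge $e$ from an edge $f$ if it contains $e$ and does not contain $f$. A \emph{(strongly) separating path system} of a graph $G$ is a family of paths that covers $E(G)$ and in which each edge is separated from each other edge by some path. (The covering condition matters only when $G$ has exactly one edge.) We denote the least size of such a family by $\ssp(G)$. The problem of separating edges by paths goes back to a question of Katona from 2013; see~\cite{FKKLN}.

A linear upper bound was conjectured by Falgas-Ravry, Kittipassorn, Kor\'andi, Letzter, and Narayanan~\cite{FKKLN} for a weaker notion of separation, and by Balogh, Csaba, Martin, and Pluh\'ar~\cite{BCMP} for $\ssp$. After Letzter~\cite{Letzter} obtained $O(n\log^\star n)$, Bonamy, Botler, Dross, Naia, and Skokan~\cite{BBDNS} showed that $19n$ paths suffice for every $n$-vertex graph, and they asked whether $2n$ do. The constant was lowered to $10$ by Liu, Xu, and Yang~\cite{LXY} and then to $7.75$ by Cranston, Noyman, and Yu~\cite{CNY}. Disjoint copies of $K_4$ show that it is at least $5/4$, but for connected graphs it could be $1+o(1)$; see~\cite{FMS,LXY}.

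The constant $1$ has been reached at the two extremes of density. At one extreme are complete graphs and robustly connected dense regular graphs~\cite{FMS,KS}. At the other are $2$-degenerate graphs, for which Fernandes, Hoppen, Kontogeorgiou, Mota, and Peng~\cite{FHKMP} proved that $\ssp(G)\le n$; they also treated subcubic graphs. Our first result gives the same bound for a class in which the degeneracy and the chromatic number are unbounded.

\begin{theorem}\label{main}
If $G$ has $n$ vertices and girth at least $35$, then $\ssp(G)\le n$. Equality holds if and only if $G$ is a disjoint union of cycles.
\end{theorem}

Our second result identifies the value of $\ssp(G)$. Call a vertex \emph{low} if its degree is $1$ or $2$, and a \emph{branch vertex} if its degree is at least $3$. A \emph{path component} is a component that is a path with at least one edge. Let
\[
\lambda(G):=\#\{\text{low vertices of }G\}-\#\{\text{path components of }G\}.
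\]
Balogh et al.~\cite{BCMP} proved that $\ssp(F)=\lambda(F)$ for every forest $F$. We show that this formula remains almost exact whenever few branch vertices lie on short cycles, however many edges the graph has. Let $b(G)$ be the number of branch vertices, and let $b_g(G)$ be the number of them that lie on a cycle of length less than $g$.

\begin{theorem}\label{formula}
There is an absolute constant $C$ such that, for every graph $G$ and every integer $g\ge3$,
\[
\lambda(G)\le \ssp(G)\le \lambda(G)+C\,2^{-g/6}\,b(G)+10\,b_g(G).
\]
\end{theorem}

The middle term on the right is best possible apart from the constant in the exponent. Indeed, Erd\H{o}s and Sachs~\cite{ES} constructed cubic graphs with girth at least $g$ and at most $2^{g+1}$ vertices. A disjoint union of these has $\lambda=b_g=0$ and needs at least $2^{-g-1}b$ paths. Theorem~\ref{formula} also gives the asymptotic value of $\ssp$ for sparse random graphs; the bounds for $G(n,p)$ in~\cite{BCMP} concern the range $p=\Omega(\log n/n)$.

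\begin{cor}\label{random}
For each fixed $c>0$, with high probability
\[
\ssp\big(G(n,c/n)\big)=\left(ce^{-c}+\frac{c^2e^{-c}}{2}-\frac{ce^{-2c}}{2(1-ce^{-c})}+o(1)\right)n .
\]
\end{cor}

These results fall short of determining the universal constant. They give no improvement on $7.75n$ for general graphs in which most vertices lie on short cycles, and so they do not settle the question of Bonamy et al.

The proofs in~\cite{BBDNS,LXY,CNY} are built on P\'osa rotations, and ours takes a different route. For Theorem~\ref{main}, the steps are as follows; the details are in Section~\ref{Proofs}.

\begin{itemize}
\item Let $K$ be the $7$-core of $G$, that is, its largest subgraph of minimum degree at least $7$, and let $k:=|V(K)|$.
\item Find two edge-disjoint spanning forests of $K$ whose components are large but shallow. Contract each forest, separate the edges of the much smaller graph that results, and lift the paths back (see Section~\ref{Core}). This handles all but $3k$ edges of $K$ with at most $31k/92$ paths.
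\item Traverse every remaining edge of $G$ twice, using walks that turn at each branch vertex according to a cyclic order of its neighbors (see Section~\ref{Strands}). There is one such walk for each low vertex, and all the other walks are closed.
\item Cut these walks into pieces of length at most $18$. By the girth condition, the pieces are paths and no two share more than one edge.
\end{itemize}
The walks in the third step have no ends at branch vertices, so each branch vertex leaves one path to spare. This pays for both the contraction and the cutting, since the total number of paths is at most
\[
\lambda(G)+\frac{36}{37}\big(b(G)-k\big)+\Big(\frac{18}{37}+\frac{31}{92}\Big)k\le \lambda(G)+\frac{36}{37}\,b(G).
\]
For Theorem~\ref{formula} we choose the cyclic orders at random, which allows pieces of length exponential in the girth.

Our walks are modeled on the facial walks that are used in~\cite{BCMP} to separate trees. Double covers in which two paths share at most one edge are also the basis of~\cite{FHKMP}. Contracting connected subgraphs and then lifting paths is the main idea of~\cite{CNY}, where it is applied to segments of a longest path.

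\section{Preliminaries}\label{Prelim}

We use two results from the literature without proof.

\begin{theorem}[Cranston, Noyman, and Yu~\cite{CNY}]\label{linear}
Every $n$-vertex graph $G$ satisfies $\ssp(G)\le 7.75n$.
\end{theorem}

\begin{theorem}[Fernandes, Hoppen, Kontogeorgiou, Mota, and Peng~\cite{FHKMP}]\label{degenerate}
Every $2$-degenerate $n$-vertex graph $G$ satisfies $\ssp(G)\le n$.
\end{theorem}

Any linear bound could replace Theorem~\ref{linear}, at the price of larger constants in our results. Theorem~\ref{degenerate} is needed only for the term $b_g(G)$.

If the edge sets of subgraphs $G_1$ and $G_2$ partition $E(G)$, then
\begin{equation}\label{subadd}
\ssp(G)\le\ssp(G_1)+\ssp(G_2),
\end{equation}
because a path of $G_i$ through an edge $e$ separates $e$ from every edge outside $G_i$. We next prove the lower bound in Theorem~\ref{formula}. As in the case of forests~\cite{BCMP}, we count ends of paths.

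\begin{lemma}\label{lower}
Every graph $G$ satisfies $\ssp(G)\ge\lambda(G)$.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected and has an edge. Fix a separating path system. Separating the two edges at a vertex $v$ of degree $2$ in both directions requires two paths that end at $v$. Also, some path ends at each leaf. If $G$ is a path, this already gives $2\lambda(G)$ ends.

Otherwise, we must find one more end for each leaf $v_0$ whose edge lies in only one path of the system. Let $v_0v_1\cdots v_q$ be the path from $v_0$ to the nearest branch vertex, and let $e_i:=v_{i-1}v_i$. Choose $j\le q$ as large as possible such that each of $e_1,\dots,e_j$ lies in only one path. The path containing $e_j$ has no other edge, since it separates $e_j$ from all other edges. If $j=q$, this path has an end at the branch vertex $v_q$, which we have not yet counted. If $j<q$, at least two paths contain $e_{j+1}$ and avoid $e_j$, so at least three paths end at $v_j$. Different leaves yield different extra ends. Hence there are at least $2\lambda(G)$ ends in all.
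\end{proof}

\section{Cutting Strands}\label{Strands}

An edge of a graph $H$ is \emph{heavy} if both of its ends are branch vertices, and $h(H)$ denotes the number of heavy edges. In this section we bound $\ssp(H)-\lambda(H)$ by a small multiple of $h(H)$.

\begin{defn}\label{def-strand}
For each branch vertex $x$ of $H$, fix a permutation $\pi_x$ of $N_H(x)$ that consists of a single cycle. A \emph{dart} is an ordered pair $(u,x)$ of adjacent vertices. If $x$ is a branch vertex, the \emph{successor} of $(u,x)$ is $(x,\pi_x(u))$. A dart starting at a branch vertex is the successor of exactly one dart, and a dart starting at a low vertex is the successor of none. So following successors partitions the darts into walks, which we call \emph{tracks}. An \emph{open} track starts and ends at low vertices, and its interior vertices (if any) are branch vertices. A \emph{closed} track visits only branch vertices, and we read it cyclically.

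For a leaf $v$, let $W_v$ be the track starting at $v$. For a vertex $v$ of degree $2$, let $W_v$ be the reverse of one of the two tracks starting at $v$, followed by the other. The walks $W_v$ are the \emph{open strands}, and the closed tracks are the \emph{closed strands}.
\end{defn}

\begin{lemma}\label{strand}
The following three statements hold.
\begin{itemize}
\item[(i)] No strand uses an edge twice in succession, and together the strands traverse each edge exactly twice.
\item[(ii)] Together the strands traverse each two-edge path at most once, counting both directions.
\item[(iii)] All but at most four steps of an open strand, and all steps of a closed strand, are along heavy edges.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), no $\pi_x$ has a fixed point, two tracks starting at the same vertex begin with different edges, and each edge gives two darts.

For (ii), consider a path $uxw$. If $x$ has degree $2$, then a strand passes through $x$ only at the junction of the two tracks of $W_x$. If $x$ is a branch vertex, then a traversal of $uxw$ comes either from the dart $(u,x)$, with $\pi_x(u)=w$, or from the dart $(w,x)$, with $\pi_x(w)=u$. These cannot both occur, since $\pi_x$ is a cycle of length at least $3$.

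For (iii), only the first and last darts of an open track meet a low vertex.
\end{proof}

For an integer $\ell\ge4$, we will cut each strand into as few consecutive walks of length at most $\ell$ as possible, and call these walks \emph{pieces}. Suppose a strand has $j$ heavy steps. If it is closed, it gives $\lceil j/\ell\rceil$ pieces. If it is open, then by Lemma~\ref{strand}(iii) the number of its pieces is at most
\begin{equation}\label{opencount}
\left\lceil\frac{j+4}{\ell}\right\rceil=1+\left\lfloor\frac{j+3}{\ell}\right\rfloor\le 1+\frac{j}{\ell-3}.
\end{equation}
To see the inequality, note that if the floor equals $q\ge1$, then $j\ge q\ell-3\ge q(\ell-3)$. By Lemma~\ref{strand}(i), the values of $j$ sum to $2h(H)$ over all strands.

\begin{lemma}[Short pieces]\label{short}
If $H$ has girth at least $35$, then $\ssp(H)\le\lambda(H)+\frac{6}{37}h(H)$.
\end{lemma}

\begin{proof}
A path component $P$ has exactly $\lambda(P)$ edges, and we take each of them as a path. So assume that $H$ has no path component. Then it has exactly $\lambda(H)$ open strands.

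Choose the permutations $\pi_x$ arbitrarily and let $\ell:=18$. By~\eqref{opencount}, an open strand with $j$ heavy steps gives at most $1+j/15\le1+3j/37$ pieces. A closed strand contains a cycle, so its length $j$ is at least $35$. If $j\le36$, it gives two pieces, and if $j\ge37$, it gives at most $(j+17)/18$. In both cases the number is at most $3j/37$. Summing gives at most $\lambda(H)+6h(H)/37$ pieces.

Each piece is a path, since it does not backtrack and is shorter than the girth. So each edge lies in exactly two pieces. Suppose that two pieces $P$ and $Q$ share two edges. Then $P\cup Q$ is connected and has at most $34$ edges, so it is a tree. Hence $P\cap Q$ is a path with at least two edges, contrary to Lemma~\ref{strand}(ii). Thus, for all distinct edges $e$ and $f$, one of the two pieces containing $e$ avoids $f$.
\end{proof}

Longer pieces may revisit a vertex or share two edges. Intuitively, either failure forces a strand to follow one prescribed path of length about half the girth. When the permutations are random, this is exponentially unlikely.

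\begin{lemma}[Long pieces]\label{long}
There is an absolute constant $C_0$ such that, for every integer $g\ge35$, every graph $H$ of girth at least $g$ satisfies $\ssp(H)\le\lambda(H)+C_0\,2^{-g/6}h(H)$.
\end{lemma}

\begin{proof}
As before, assume that $H$ has no path component. Let $h:=h(H)$, let $\ell:=\lceil2^{g/6}\rceil$, and let $t:=\lfloor g/2\rfloor-5$. Choose the cyclic permutations $\pi_x$ independently and uniformly at random. For distinct neighbors $u,w$ of a branch vertex $x$, the probability that $\pi_x(u)=w$ is $1/(d_H(x)-1)\le1/2$.

In this proof all walks have a direction. A walk is \emph{traced} if it or its reverse is a subwalk of a strand. By Definition~\ref{def-strand}, a path is traced exactly when one of the following holds.
\begin{itemize}
\item[(1)] It has no low interior vertex, and in one of its two directions each dart after the first is the successor of the previous one.
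\item[(2)] It has exactly one low interior vertex $v$, and the same successor condition holds along both of the subpaths leaving $v$.
\end{itemize}
So the event that a path is traced depends only on the permutations at its interior vertices. For a path of length $t$, this event has probability at most $2\cdot2^{-(t-1)}$ in case (1) and at most $2^{-(t-2)}$ in case (2). Both bounds equal $2^{2-t}$.

\medskip
\noindent\underline{Counting Witnesses.}
A \emph{witness} is a triple $(A,R,T)$ of traced paths such that
\begin{itemize}
\item[(a)] $5\le|E(A)|\le\ell$ and $1\le|E(R)|\le\ell$, and $A$ and $R$ begin with the same edge, possibly in opposite directions; and
\item[(b)] $T$ has length $t$, runs from the last vertex of $A$ to the last vertex of $R$, and has no interior vertex on $A$ or $R$.
\end{itemize}
We claim that, for every choice of the permutations, at most $16h\ell^2$ pairs $(A,R)$ of traced paths satisfy (a). By Lemma~\ref{strand}(iii), a strand with $j$ heavy steps has at most $j$ subwalks of any given length at least $5$, in each direction. So there are at most $4h\ell$ choices for $A$. The first edge of $A$ is traversed twice, and $R$ is determined by one of these traversals, a direction, and a length. So there are at most $4\ell$ choices for $R$, which proves the claim.

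Now fix any paths $A$ and $R$ satisfying (a). Since $2t<g$, at most one path $T$ satisfies (b). The event that $T$ is traced is independent of the event that $A$ and $R$ are both traced. Thus the expected number of witnesses is at most $16h\ell^2\cdot 2^{2-t}$. Fix permutations for which the number $X$ of witnesses satisfies
\[
X\le64\,h\,\ell^2\,2^{-t}.
\]

\medskip
\noindent\underline{Turning the Strands into Paths.}
A \emph{loop} is a traced walk $x_0x_1\cdots x_q$, with $x_q=x_0$ and $q\le\ell$, that goes once around a cycle. Since $q\ge g$, a loop gives the witness
\[
(x_0\cdots x_{q-t},\;\; x_1x_0,\;\; x_{q-t}\cdots x_q).
\]
This witness determines the loop, so there are at most $X$ loops.

Cut the strands into pieces of length at most $\ell$. By~\eqref{opencount}, an open strand with $j$ heavy steps gives at most $1+2j/\ell$ pieces. A closed strand of length $j\ge\ell$ gives at most $2j/\ell$. A shorter closed strand gives one piece and contains a loop, and by Lemma~\ref{strand}(ii) no loop lies in two strands. So there are at most $\lambda(H)+4h/\ell+X$ pieces.

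Next, for each loop $x_0x_1\cdots x_q$, cut the unique traversal of $x_0x_1x_2$ at $x_1$, unless it is already cut there. This adds at most $X$ pieces. Now every piece is a path. Indeed, if a piece repeated a vertex, then a shortest closed subwalk of it would be a loop that has not been cut.

\medskip
\noindent\underline{Separating the Edges.}
Each edge now lies in exactly two pieces. Call an edge \emph{bad} if its two pieces share another edge. The pieces separate each edge that is not bad from all other edges. Hence we obtain a separating path system by adding each bad edge as a path of length one.

We claim that at most $X$ edges are bad. Let $e=uv$ be bad, with pieces $P$ and $Q$ that also share an edge $f$. By Lemma~\ref{strand}(ii), the edges $e$ and $f$ are disjoint. Name the ends of $e$ so that $v$ lies between $u$ and $f$ on $P$. Follow $P$ from $v$ towards $f$, and let $z$ be the first vertex after $v$ that lies on $Q$. Let $P'$ and $Q'$ be the shortest subpaths of $P$ and $Q$ that contain both $e$ and $z$, directed towards $z$. Both begin with the edge $e$, and their only common vertices are $u$, $v$, and $z$.

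The subpaths of $P'$ and $Q'$ from $v$ to $z$ are internally disjoint. By Lemma~\ref{strand}(ii), they are not both the single edge $vz$, so together they form a cycle. Hence one of $P'$ and $Q'$ has length at least $g/2\ge t+5$. Let $T$ consist of its last $t$ edges, let $A$ be the rest of it, and let $R$ be the other of the two paths. Then $(A,R,T)$ is a witness in which $A$ begins with $e$. This proves the claim.

Altogether we have used at most $\lambda(H)+4h/\ell+3X$ paths. Both $1/\ell$ and $\ell^22^{-t}$ are $O(2^{-g/6})$, so the lemma follows.
\end{proof}

\section{Contracting the Core}\label{Core}

A graph of fixed girth can have a superlinear number of heavy edges, so Lemmas~\ref{short} and~\ref{long} do not suffice on their own. In this section we separate all but linearly many edges of a graph with large minimum degree. For integers $\delta\ge3$ and $r\ge1$, let
\[
M(\delta,r):=1+\delta\sum_{i=0}^{r-1}(\delta-1)^i .
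\]
In a graph with minimum degree at least $\delta$ and girth at least $2r+1$, every ball of radius $r$ has at least $M(\delta,r)$ vertices.

\begin{lemma}\label{forests}
Let $K$ have minimum degree at least $2\delta+1$ and girth at least $2r+1$. Then $K$ has edge-disjoint spanning forests $F_1$ and $F_2$ in which every component has diameter at most $4r$ and at least $M(\delta,r)$ vertices.
\end{lemma}

\begin{proof}
We may assume that $K$ is connected. If $K$ has vertices of odd degree, join all of them to a new vertex and take an Euler tour starting there. Otherwise take any Euler tour of $K$. Color the edges alternately along the tour, and discard the added edges. A vertex of odd degree $d\ge2\delta+1$ meets at least $(d-1)/2\ge\delta$ edges of each color. A vertex of even degree $d\ge2\delta+2$ meets at least $d/2-1\ge\delta$. So $K$ splits into spanning subgraphs $J_1$ and $J_2$ of minimum degree at least $\delta$.

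In $J_i$, choose a maximal set $Z$ of vertices at pairwise distance greater than $2r$. Every vertex is within distance $2r$ of $Z$. Form $F_i$ by joining each vertex outside $Z$ to one neighbor in $J_i$ that is closer to $Z$. Each component of $F_i$ is a tree of depth at most $2r$ rooted at a vertex $z\in Z$. A vertex within distance $r$ of $z$ in $J_i$ is strictly closer to $z$ than to the rest of $Z$, so it belongs to this tree. Hence the tree has at least $M(\delta,r)$ vertices.
\end{proof}

\begin{lemma}[Contraction]\label{contract}
Let $K$ have $k$ vertices, minimum degree at least $2\delta+1$, and girth at least $8r+3$. Then there are a spanning subgraph $S$ of $K$ and a family $\mathcal Q$ of paths in $K$ such that
\begin{itemize}
\item[(i)] $S$ has minimum degree at least $3$ and at most $3k$ edges;
\item[(ii)] $|\mathcal Q|\le 15.5k/M(\delta,r)$; and
\item[(iii)] each edge of $E(K)\setminus E(S)$ is separated from each other edge of $K$ by some path of $\mathcal Q$.
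\end{itemize}
\end{lemma}

\begin{proof}
Take $F_1$ and $F_2$ from Lemma~\ref{forests}. Every vertex has degree at least $2$ in $F_1\cup F_2$. Form $S$ from $F_1\cup F_2$ by adding one further edge of $K$ at each vertex of degree exactly $2$. This gives (i).

Fix $i\in\{1,2\}$, and form $K_i^*$ from $K$ by contracting all edges of $F_i$. An edge outside $F_i$ with both ends in one component of $F_i$ would lie on a cycle of length at most $4r+1$. Two edges joining the same two components would lie on a cycle of length at most $8r+2$. Neither is possible, so $K_i^*$ is a simple graph, and we identify its edge set with $E(K)\setminus E(F_i)$. Since $K_i^*$ has at most $k/M(\delta,r)$ vertices, Theorem~\ref{linear} gives it a separating path system of size at most $7.75k/M(\delta,r)$.

We lift each path $P^*$ of this system to $K$. Each interior vertex of $P^*$ is a component of $F_i$, and inside this tree we join the ends of the two incident edges of $P^*$. Since $P^*$ visits each tree at most once, the result is a path $P$ of $K$ with $E(P)\setminus E(F_i)=E(P^*)$. Let $\mathcal Q_i$ be the family of lifted paths, and let $\mathcal Q:=\mathcal Q_1\cup\mathcal Q_2$. This gives (ii).

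For (iii), let $e\in E(K)\setminus E(S)$ and let $f$ be another edge of $K$. The forests are edge-disjoint, so $f\notin E(F_i)$ for some $i$. Then $e$ and $f$ are distinct edges of $K_i^*$, and some path of $\mathcal Q_i$ contains $e$ and avoids $f$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{formula}}\label{Proofs}

Both proofs use the following decomposition. Fix $\delta\ge3$ and $r\ge1$, let $G$ have girth at least $8r+3$, and let $b:=b(G)$. Repeatedly delete a vertex of degree at most $2\delta$ until none remains. Let $K$ be the remaining induced subgraph, which may be empty, and let $k:=|V(K)|$. Take $S$ and $\mathcal Q$ from Lemma~\ref{contract}, and form $H$ from $G$ by deleting the edges of $E(K)\setminus E(S)$.

Every vertex of $K$ has degree at least $3$ in $H$, and all other vertices keep their edges. So $H$ has the same low vertices, branch vertices, and path components as $G$. Assign each heavy edge outside $K$ to whichever of its ends was deleted first. This end is a branch vertex outside $K$, and it receives at most $2\delta$ edges. Hence
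\begin{equation}\label{Hcount}
\lambda(H)=\lambda(G)\qquad\text{and}\qquad h(H)\le2\delta(b-k)+3k .
\end{equation}
A separating path system of $H$ separates each edge of $H$ from all other edges of $G$. The paths of $\mathcal Q$ lie in $K$, so by Lemma~\ref{contract}(iii) they separate each edge outside $H$ from all other edges of $G$. Therefore
\begin{equation}\label{combine}
\ssp(G)\le\ssp(H)+\frac{15.5\,k}{M(\delta,r)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\delta:=3$ and $r:=4$, so that $8r+3=35$ and $M(\delta,r)=46$. By Lemma~\ref{short}, \eqref{Hcount}, and~\eqref{combine},
\[
\ssp(G)\le\lambda(G)+\frac{6}{37}\big(6(b-k)+3k\big)+\frac{31k}{92}\le\lambda(G)+\frac{36}{37}\,b\le n,
\]
where the second inequality holds because $31/92<18/37$. If $\ssp(G)=n$, then $G$ has no branch vertex, no path component, and no isolated vertex, so it is a disjoint union of cycles. Conversely, such a graph has $\lambda(G)=n$, and Lemma~\ref{lower} gives $\ssp(G)\ge n$.
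\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
The lower bound is Lemma~\ref{lower}. For the upper bound we may assume that $g\ge35$. Indeed, the case $g=35$ gives $\ssp(G)\le\lambda(G)+O(b(G))$, which implies all smaller cases after we increase $C$.

\medskip
\noindent\underline{Graphs of Girth at least $g$.}
Let $\delta:=4$ and $r:=\lfloor(g-3)/8\rfloor$. Then $M(\delta,r)\ge3^r\ge3^{(g-10)/8}$, and $h(H)\le8b$ by~\eqref{Hcount}. Since $3^{1/8}>2^{1/6}$, Lemma~\ref{long} and~\eqref{combine} give
\begin{equation}\label{girthcase}
\ssp(G)\le\lambda(G)+8C_0\,2^{-g/6}b+15.5\cdot3^{-(g-10)/8}b\le\lambda(G)+C\,2^{-g/6}b
\end{equation}
for an absolute constant $C$.

\medskip
\noindent\underline{Arbitrary Graphs.}
Let $G_0$ be the union of the cycles of $G$ of length less than $g$. Its vertex set is $Y\cup U$, where $Y$ consists of $b_g(G)$ branch vertices of $G$ and $U$ consists of vertices of degree $2$ in $G$. Apply Theorem~\ref{linear} to $G_0[Y]$. Every other edge of $G_0$ meets $U$, so these edges form a $2$-degenerate graph, to which we apply Theorem~\ref{degenerate}. By~\eqref{subadd},
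\[
\ssp(G_0)\le7.75|Y|+\big(|Y|+|U|\big).
\]
The graph $G_1:=G-E(G_0)$ has girth at least $g$. In $G_1$ the vertices of $U$ are isolated, the vertices outside $Y\cup U$ keep their degrees, and every path component of $G$ survives. Thus $\lambda(G_1)\le\lambda(G)-|U|+|Y|$ and $b(G_1)\le b(G)$. Applying~\eqref{girthcase} to $G_1$ and using~\eqref{subadd} again, we get
\[
\ssp(G)\le\lambda(G)+C\,2^{-g/6}b(G)+9.75\,|Y| . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{random}]
We use standard counts for $G=G(n,c/n)$; see~\cite{Bollobas}. With high probability, $G$ has $(ce^{-c}+c^2e^{-c}/2+o(1))n$ low vertices. For each fixed $q\ge2$, it has $(c^{q-1}e^{-cq}/2+o(1))n$ components that are paths on $q$ vertices, and at most $n/q$ components have more than $q$ vertices. Summing over $q$ shows that $\lambda(G)$ equals the expression in the corollary. For each fixed $g$, the expected number of vertices on cycles of length less than $g$ is bounded, so $b_g(G)=o(n)$ with high probability. Theorem~\ref{formula} now gives $0\le\ssp(G)-\lambda(G)\le(C2^{-g/6}+o(1))n$. Since $g$ is arbitrary, the result follows.
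\end{proof}

\subsection*{Statement on AI Use}

The proofs and text of this manuscript were produced by an AI system and have not been refereed.

\begin{thebibliography}{99}

\bibitem{BCMP}
J.~Balogh, B.~Csaba, R.~R. Martin, and A.~Pluh\'ar.
On the path separation number of graphs.
\emph{Discrete Appl. Math.}, 213:26--33, 2016. arXiv:1312.1724.

\bibitem{Bollobas}
B.~Bollob\'as.
\emph{Random Graphs}. Cambridge University Press, second edition, 2001.

\bibitem{BBDNS}
M.~Bonamy, F.~Botler, F.~Dross, T.~Naia, and J.~Skokan.
Separating the edges of a graph by a linear number of paths.
\emph{Adv. Comb.}, 2023:6. arXiv:2301.08707.

\bibitem{CNY}
D.~W. Cranston, J.~Noyman, and G.~Yu.
Separating path systems of size at most $7.75n$.
arXiv:2610.07488, 2026.

\bibitem{ES}
P.~Erd\H{o}s and H.~Sachs.
Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl.
\emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}, 12:251--257, 1963.

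\bibitem{FKKLN}
V.~Falgas-Ravry, T.~Kittipassorn, D.~Kor\'andi, S.~Letzter, and B.~Narayanan.
Separating path systems.
\emph{J. Comb.}, 5(3):335--354, 2014. arXiv:1311.5051.

\bibitem{FHKMP}
C.~G. Fernandes, C.~Hoppen, G.~Kontogeorgiou, G.~O. Mota, and D.~Peng.
Separating path systems for cubic graphs and for complete bipartite graphs.
arXiv:2511.12781, 2025.

\bibitem{FMS}
C.~G. Fernandes, G.~O. Mota, and N.~Sanhueza-Matamala.
Separating path systems in complete graphs.
arXiv:2312.14879, 2023.

\bibitem{KS}
G.~Kontogeorgiou and M.~Stein.
Exact upper bounds for the minimum sizes of strong and weak separating path systems of cliques.
arXiv:2403.08210, 2024.

\bibitem{Letzter}
S.~Letzter.
Separating path systems of almost linear size.
\emph{Trans. Amer. Math. Soc.}, 377(8):5583--5615, 2024.

\bibitem{LXY}
X.-C. Liu, B.~Xu, and X.~Yang.
Strongly separating graph edges with $10n$ paths.
arXiv:2609.08994, 2026.

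\end{thebibliography}

\end{document}
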